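\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Laurent series proof of the Shi--Zuo criterion for roots of Bernstein-Sato polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the criterion of Shi and Zuo for roots of Bernstein-Sato polynomials of ideals by
comparing one coefficient of a Laurent series. The argument stays in characteristic zero and
gives $d$ roots in place of one. We recover the strong monodromy conjecture for determinantal
and Pfaffian ideals.
\end{abstract}

\maketitle
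\tableofcontents

\section{Introduction}

Consider an ideal $\mathfrak a$ generated by nonzero regular functions $f_1,\ldots,f_r$ on a
smooth complex affine variety $X$. For a vector $u$, write $|u|$ for the sum of its entries
and $f^u=\prod_i f_i^{u_i}$. The polynomials $b$ in one variable that satisfy
\begin{equation}\label{BS}
b(s_1+\cdots+s_r)\,f^{s}\ \in \sum_{u\in\mathbb Z^r,\ |u|=1}
\mathscr D_X[s_1,\ldots,s_r]\cdot\Bigl(\prod_{u_i<0}\binom{s_i}{-u_i}\Bigr)f^uf^s
\end{equation}
in the module $\mathcal O(X)[(f_1\cdots f_r)^{-1},s_1,\ldots,s_r]f^s$ form an ideal.
Budur, Musta\c{t}\u{a}, and Saito \cite{BMS06a} showed that this ideal is nonzero and
independent of the generators. Its monic generator is the Bernstein-Sato polynomial
$b_{\mathfrak a}(s)$.

Shi and Zuo \cite{SZ26} recently found a way to read off a root of $b_{\mathfrak a}(s)$ from
the initial terms of the generators. The purpose of this paper is to give an elementary proof
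of their result.

Fix a monomial order $<$ on $B=\mathbb C[y_1,\ldots,y_n]$. For $0\neq F\in B$, we write
$\mathrm{in}(F)$ for the largest term of $F$, $\mathrm{inv}(F)\in\mathbb Z^n$ for the exponent
of that term, and $\mathrm{mult}(F)$ for the smallest degree of a term of $F$.

\begin{theorem}\label{main}
Let $d$ be a positive integer and let $\mathfrak a\subset B$ be generated by nonzero
polynomials $f_1,\ldots,f_r$. Assume that
\begin{enumerate}
\item every $f_i$ has $\mathrm{mult}(f_i)\geq d$;\label{cA}
\item the vectors $\mathrm{inv}(f_i)$ with $\deg\mathrm{in}(f_i)=d$ generate a lattice of
rank $n$.\label{cB}
\end{enumerate}
Then $b_{\mathfrak a}\bigl(-\frac{n+k}{d}\bigr)=0$ for $k=0,1,\ldots,d-1$.
\end{theorem}

The criterion of Shi and Zuo \cite[Theorem 1.1]{SZ26} is the case $k=0$ for polynomials with
integer coefficients. The range of $k$ cannot be enlarged, as $\mathfrak a=(y^d)\subset
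\mathbb C[y]$ shows.

The proof in \cite{SZ26} passes to characteristic $p$. It combines a congruence of
Musta\c{t}\u{a}, Takagi, and Watanabe \cite{MTW05}, a theorem on the saturation of affine
semigroups \cite{KK12}, and Dirichlet's theorem on primes in progressions. We need none of
these. We solve one linear system for $\alpha$, put $s=\alpha$ in \eqref{BS}, and expand
$f^\alpha$ by the binomial series. A monomial with all exponents negative then appears on
the left side, while no such monomial can appear on the right side. The complete proof
consists of \S\ref{series} and Section~\ref{proof}.

The criterion was introduced for its applications to the following conjecture on the motivic
zeta function $Z^{\mathrm{mot}}_{\mathfrak a}(s)$ of Denef and Loeser \cite{DL98}.

\begin{conjecture}[strong monodromy conjecture]
Every pole of $Z^{\mathrm{mot}}_{\mathfrak a}(s)$ is a root of $b_{\mathfrak a}(s)$.
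\end{conjecture}

We derive these applications again, with the additional roots that Theorem~\ref{main} provides.

\begin{theorem}\label{ThmA}
For $1\leq d\leq l\leq m$, the ideal $I_d^{l,m}$ of $d\times d$ minors of a generic
$l\times m$ matrix satisfies the strong monodromy conjecture. If $d<l$, the roots of its
Bernstein-Sato polynomial include
\[
-\frac{(l-j)(m-j)+k}{d-j},\qquad 0\leq j<d,\quad 0\leq k<d-j.
\]
\end{theorem}

\begin{theorem}\label{ThmB}
For $1\leq d\leq\lfloor N/2\rfloor$, the ideal $P_d^N$ of $2d\times 2d$ Pfaffians of a generic
skew-symmetric $N\times N$ matrix satisfies the strong monodromy conjecture. If
$d<\lfloor N/2\rfloor$, the roots of its Bernstein-Sato polynomial include
\[
-\frac{\binom{N-2j}{2}+k}{d-j},\qquad 0\leq j<d,\quad 0\leq k<d-j.
\]
\end{theorem}

In both theorems, the conjecture and the roots with $k=0$ are due to Shi and Zuo \cite{SZ26}.
The cases $d=l$ and $d=\lfloor N/2\rfloor$ were known earlier \cite{LRWW17,CSS13}, as was the
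weak form of the conjecture \cite{CZ25,CSXZ25}. For $I_2^{3,3}$, Theorem~\ref{ThmA} gives
$-4$, $-\frac92$, and $-5$. By a computation of Oaku reported in \cite[\S1]{LRWW17}, these
are all the roots.

\begin{remark}[Sources of the ideas]
The degree count in our proof is taken from \cite{SZ26}, and our linear system for $k=0$ is a
characteristic zero counterpart of the one solved there in nonnegative integers. For monomial
ideals, $k=0$ is covered by \cite[Remark 3.4]{BMS06b}. That paper also replaces reduction
modulo $p$ by a direct argument, and it specializes $s$ so that $f^s$ becomes a monomial with
negative exponents. Integer specializations of \eqref{BS} are used to find roots in
\cite[\S3.1]{LRWW17}. Laurent expansion at a vertex of a Newton polytope is classical; see
\cite[Chapter 6]{GKZ94}. So is the detection of roots by residues and periods; see
\cite{BSZ26} for a recent instance. Our contribution is to apply such an expansion to
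\eqref{BS}. The deduction of Theorems~\ref{ThmA} and~\ref{ThmB} follows \cite{SZ26}, with the
same minors and Pfaffians.
\end{remark}

\section{Preliminaries}

\subsection{Reduction of Theorems \ref{ThmA} and \ref{ThmB}}\label{reduction}
This subsection is used only for the applications. By \cite{Doc13}, \cite[\S3]{CZ25}, and
\cite[Theorem 1.1]{CSXZ25}, the poles of the motivic zeta functions of $I_d^{l,m}$ and $P_d^N$
lie, respectively, among the numbers
\begin{equation}\label{poles}
-\frac{(l-j)(m-j)}{d-j}\qquad\text{and}\qquad-\frac{\binom{N-2j}{2}}{d-j},
\qquad 0\leq j<d.
\end{equation}
For the largest value of $d$, it is known from \cite{LRWW17} and \cite{CSS13} that
\[
b_{I_l^{l,m}}(s)=\prod_{j=0}^{l-1}(s+m-j),\qquad
b_{P_d^{2d+1}}(s)=\prod_{i=1}^{d}(s+2i+1),\qquad
b_{P_d^{2d}}(s)=\prod_{i=1}^{d}(s+2i-1).
\]
The roots here are exactly the numbers \eqref{poles}. For smaller $d$, the numbers
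\eqref{poles} are the case $k=0$ of the lists in the two theorems, so it remains to prove that
the listed numbers are roots. We use the following standard fact; compare
\cite[Lemmas 2.3 and 2.4]{LRWW17}.

\begin{lemma}\label{local}
If $d\geq2$, then $b_{I_{d-1}^{l-1,m-1}}$ divides $b_{I_d^{l,m}}$, and $b_{P_{d-1}^{N-2}}$
divides $b_{P_d^N}$.
\end{lemma}

\begin{proof}
On the open set $x_{11}\neq0$, row and column operations turn the generic matrix $(x_{ij})$
into the block diagonal matrix with blocks $x_{11}$ and
$x'=(x_{ij}-x_{i1}x_{1j}/x_{11})_{i,j\geq2}$. Hence $I_d^{l,m}$ is generated there by the
$(d-1)$-minors of $x'$. The entries of $x'$, together with the entries $t$ of the first row
and column, are coordinates on this open set. Write \eqref{BS} for $b=b_{I_d^{l,m}}$ in these
coordinates and with these generators. The derivatives in $t$ kill each $f^uf^s$, so the terms
involving them can be dropped. Setting all $t$ equal to $1$ then gives \eqref{BS} for
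$I_{d-1}^{l-1,m-1}$ with the same $b$.

For a generic skew-symmetric matrix $(z_{ij})$, work on $z_{12}\neq0$. A congruence splits off
the upper left $2\times2$ block and leaves
$z'=(z_{ij}-(z_{1i}z_{2j}-z_{1j}z_{2i})/z_{12})_{i,j\geq3}$. The ideal $P_d^N$ is generated
there by the Pfaffians of size $2d-2$ of $z'$, and the same argument applies, with $t$ the
entries above the diagonal in the first two rows.
\end{proof}

The inequalities $d<l$ and $d<\lfloor N/2\rfloor$ persist under these steps. So only the roots
with $j=0$ need to be found.

\subsection{Laurent series}\label{series}
Given $w\in\mathbb Z^n$, call $w\cdot v$ the \emph{weight} of the Laurent monomial $y^v$.
Its \emph{degree} is $|v|$. We recall that finitely many comparisons in a monomial order can
be realized by a weight.

\begin{lemma}\label{weight}
Given finitely many inequalities $y^{a'_\nu}<y^{a_\nu}$, there is $w\in\mathbb Z^n$ for which
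every $y^{a'_\nu-a_\nu}$ has positive weight.
\end{lemma}

\begin{proof}
Otherwise Farkas' lemma gives integers $m_\nu\geq0$, not all zero, with
$\sum m_\nu(a'_\nu-a_\nu)=0$. This contradicts
$\prod y^{m_\nu a'_\nu}<\prod y^{m_\nu a_\nu}$.
\end{proof}

Let $\mathcal S_w$ be the ring of formal series $\sum_{v\in\mathbb Z^n}c_vy^v$ having only
finitely many terms of weight below any given bound. The Weyl algebra
$\mathscr D=B\langle\partial_1,\ldots,\partial_n\rangle$ acts on it term by term. If $h$ is a
Laurent polynomial whose terms have positive weight, then
$(1+h)^\beta=\sum_{q\geq0}\binom{\beta}{q}h^q$ belongs to $\mathcal S_w$ for every
$\beta\in\mathbb Q$. These series obey the usual rules for multiplying and differentiating
powers.

\section{Proof of Theorem \ref{main}}\label{proof}

By \eqref{cB}, we may number the generators so that the vectors $a_i=\mathrm{inv}(f_i)$,
$1\leq i\leq n$, form a basis of $\mathbb Q^n$ and have $|a_i|=d$. After scaling, write
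\[
f_i=y^{a_i}(1+h_i),\qquad 1\leq i\leq n.
\]
The terms of each $h_i$ have degree $\geq0$ by \eqref{cA}. By Lemma~\ref{weight}, they all
have positive weight for a suitable $w$. In particular, $f_1,\ldots,f_n$ are units of
$\mathcal S_w$.

Put $\gamma=(-1-k,-1,\ldots,-1)\in\mathbb Z^n$ and define $\alpha\in\mathbb Q^r$ by
\[
\alpha_1a_1+\cdots+\alpha_na_n=\gamma,\qquad \alpha_i=0\ \text{ for } i>n.
\]
Summing coordinates gives $|\alpha|=-(n+k)/d$. The series
\[
\Phi=y^\gamma\prod_{i=1}^n(1+h_i)^{\alpha_i}\in\mathcal S_w
\]
contains $y^\gamma$ with coefficient $1$, and it satisfies
$\partial_j\Phi=\bigl(\sum_{i\leq n}\alpha_i\,\partial_jf_i/f_i\bigr)\Phi$. The symbol
$f^\alpha$ is differentiated by the same rule, so $gf^\alpha\mapsto g\Phi$ is a
$\mathscr D$-linear map $B[(f_1\cdots f_n)^{-1}]f^\alpha\to\mathcal S_w$.

Set $s=\alpha$ in \eqref{BS}. The terms with $u_i<0$ for some $i>n$ vanish, because
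$\binom{0}{-u_i}=0$. The other terms lie in $B[(f_1\cdots f_n)^{-1}]f^\alpha$, and applying
the map above gives
\begin{equation}\label{key}
b_{\mathfrak a}(|\alpha|)\,\Phi\ \in\sum_u\mathscr D\cdot f^u\Phi,
\qquad\text{where } |u|=1 \text{ and } u_i\geq0 \text{ for } i>n.
\end{equation}
For such $u$, condition \eqref{cA} shows that every monomial of
\[
f^u\Phi=y^{\gamma+u_1a_1+\cdots+u_na_n}\prod_{i\leq n}(1+h_i)^{\alpha_i+u_i}
\prod_{i>n}f_i^{u_i}
\]
has degree at least $|\gamma|+d|u|=-n-k+d>-n$. Hence each of these monomials has a nonnegative
exponent. Multiplication by $y_j$ preserves this property of a series, and so does
$\partial_j$, since it kills the monomials in which $y_j$ has exponent $0$. As all entries of
$\gamma$ are negative, $y^\gamma$ does not occur on the right side of \eqref{key}. Its
coefficient on the left side is $b_{\mathfrak a}(|\alpha|)$, which is therefore zero.
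\hfill$\Box$

\section{Proofs of Theorems \ref{ThmA} and \ref{ThmB}}

The generators of both ideals are homogeneous of degree $d$, so condition \eqref{cA} holds.
To check \eqref{cB}, we call some of the variables \emph{marked}. We order monomials first by
their degree in the marked variables and then lexicographically.

\begin{lemma}\label{rank}
Suppose that more than $d$ variables are marked, and that the initial monomials of the
generators include
\begin{enumerate}
\item[(a)] every product of $d$ distinct marked variables;
\item[(b)] for each unmarked variable, its product with some $d-1$ marked variables.
\end{enumerate}
Then condition \eqref{cB} of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form on $\mathbb Q^n$ that vanishes on the exponents of these
monomials. Exchanging one factor in (a) shows that $\lambda$ has the same coefficient at all
marked variables. By (a) again, this coefficient is zero. Now (b) gives $\lambda=0$.
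\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}
By \S\ref{reduction}, we may assume $d<l$ and $j=0$. Mark $x_{11},\ldots,x_{ll}$. The principal
minors give (a). For an unmarked $x_{ab}$, choose $J\subset\{1,\ldots,l\}\setminus\{a,b\}$ with
$d-1$ elements; this is possible since $l-2\geq d-1$. In the minor with rows $J\cup\{a\}$ and
columns $J\cup\{b\}$, the marked entries are the $x_{ii}$ with $i\in J$. Exactly one term
contains all of them, namely $\pm x_{ab}\prod_{i\in J}x_{ii}$, and this gives (b).
Theorem~\ref{main} with $n=lm$ yields the roots $-(lm+k)/d$ for $0\leq k<d$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{ThmB}}
By \S\ref{reduction}, we may assume $d<\lfloor N/2\rfloor$ and $j=0$. Mark the variables
$z_{2i-1,2i}$ for $1\leq i\leq\lfloor N/2\rfloor$. Their index pairs are disjoint, and the
Pfaffians on unions of $d$ such pairs give (a). For an unmarked $z_{ab}$, the set $\{a,b\}$
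meets at most two of the pairs, so we can choose $d-1$ pairs disjoint from it. The Pfaffian on
these pairs together with $a$ and $b$ involves just $d-1$ marked variables. Its only term
containing all of them is their product with $\pm z_{ab}$, and this gives (b).
Theorem~\ref{main} with $n=\binom N2$ yields the roots $-\bigl(\binom N2+k\bigr)/d$ for
$0\leq k<d$.
\hfill$\Box$

\begin{thebibliography}{LRWW17}

\bibitem[BMS06a]{BMS06a}
N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito.
\newblock Bernstein-Sato polynomials of arbitrary varieties.
\newblock {\em Compos. Math.}, 142(3): 779--797, 2006.

\bibitem[BMS06b]{BMS06b}
N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito.
\newblock Combinatorial description of the roots of the Bernstein-Sato polynomials for
monomial ideals.
\newblock {\em Comm. Algebra}, 34(11): 4103--4117, 2006. arXiv:math/0505473.

\bibitem[BSZ26]{BSZ26}
N.~Budur, Q.~Shi, and H.~Zuo.
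\newblock The monodromy conjecture for remarkable poles.
\newblock arXiv:2611.30999, 2026.

\bibitem[CSS13]{CSS13}
S.~Caracciolo, A.~D. Sokal, and A.~Sportiello.
\newblock Algebraic/combinatorial proofs of Cayley-type identities for derivatives of
determinants and Pfaffians.
\newblock {\em Adv. in Appl. Math.}, 50(4): 474--594, 2013.

\bibitem[CSXZ25]{CSXZ25}
Y.~Chen, Q.~Shi, Y.~Xu, and H.~Zuo.
\newblock On the monodromy conjecture, holomorphy conjecture, and embedded Nash problem for
Pfaffian ideals.
\newblock arXiv:2511.01262, 2025.

\bibitem[CZ25]{CZ25}
Y.~Chen and H.~Zuo.
\newblock On the monodromy conjecture for determinantal varieties.
\newblock arXiv:2510.11425, 2025.

\bibitem[DL98]{DL98}
J.~Denef and F.~Loeser.
\newblock Motivic Igusa zeta functions.
\newblock {\em J. Algebraic Geom.}, 7: 505--537, 1998.

\bibitem[Doc13]{Doc13}
R.~Docampo.
\newblock Arcs on determinantal varieties.
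\newblock {\em Trans. Amer. Math. Soc.}, 365: 2241--2269, 2013.

\bibitem[GKZ94]{GKZ94}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky.
\newblock {\em Discriminants, resultants, and multidimensional determinants}.
\newblock Birkh\"auser, Boston, 1994.

\bibitem[KK12]{KK12}
K.~Kaveh and A.~G. Khovanskii.
\newblock Newton--Okounkov bodies, semigroups of integral points, graded algebras and
intersection theory.
\newblock {\em Ann. of Math. (2)}, 176(2): 925--978, 2012.

\bibitem[LRWW17]{LRWW17}
A.~C. L\H{o}rincz, C.~Raicu, U.~Walther, and J.~Weyman.
\newblock Bernstein--Sato polynomials for maximal minors and sub-maximal Pfaffians.
\newblock {\em Adv. Math.}, 307: 224--252, 2017.

\bibitem[MTW05]{MTW05}
M.~Musta\c{t}\u{a}, S.~Takagi, and K.~Watanabe.
\newblock F-thresholds and Bernstein-Sato polynomials.
\newblock In {\em European Congress of Mathematics}, 341--364. Eur. Math. Soc., Z\"urich, 2005.

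\bibitem[SZ26]{SZ26}
Q.~Shi and H.~Zuo.
\newblock A combinatorial criterion for detecting roots of Bernstein-Sato polynomials.
\newblock arXiv preprint, October 2026.

\end{thebibliography}
\end{document}
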